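\documentclass[11pt]{scrartcl}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\ind}{\mathds{1}}
\newcommand*{\Var}{\operatorname{Var}}
\newcommand*{\Trel}{T_{\mathrm{rel}}}
\newcommand*{\Seg}{\operatorname{Seg}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\htau}{\hat\tau}

\title{Power-law relaxation at the glass transition of \\ Fredrickson-Andersen models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
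\noindent\textbf{Abstract:} We study the oriented and the unoriented Fredrickson-Andersen model with facilitation parameter $j$ on a tree of order $k$, at particle density $p$. For $2\le j\le k-1$ these models freeze discontinuously at a critical density $p_c$, and their relaxation time is expected to diverge there as a power law. This was known only for the continuous transition $j=k$.

We prove the power law for all $2\le j\le k-1$. On the tree of depth $N\le\infty$ the relaxation time lies between two powers of $\min\{N,(p_c-p)^{-1/2}\}$, up to and including $p=p_c$. The proof is based on subtree percolation of the occupied sites. The depth to which a blocking subtree survives determines a sequence of legal moves which frees its root, and we show that a logarithmic amount of information suffices to undo these moves.
\end{abstract}

\section{Introduction}

Kinetically constrained models are spin-flip dynamics with a product equilibrium measure, in which a site may be refreshed only if its neighbourhood is sufficiently empty. They serve as models for the slowing down of liquids near the glass transition, see \cite{HT} for an overview. In the model of Fredrickson and Andersen \cite{FA} a site needs at least $j$ empty neighbours.

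On a tree of order $k$ this dynamics has a phase transition. An infinite occupied subtree in which every vertex has $s=k-j+1$ children blocks the dynamics, and such subtrees appear at a critical density $p_c$, see \cite{BPP,CLR,PD}. For $j=k$ the density of frozen sites grows continuously from zero at $p_c$. For $2\le j\le k-1$ it jumps, and this is the case of physical interest. Simulations \cite{SBT} and non-rigorous theory \cite{PR} find there the two-step relaxation of mode-coupling theory, with a relaxation time diverging as a power of $(p_c-p)^{-1}$. The exponent reported for $k=3$, $j=2$ is close to $2.9$.

On the rigorous side, Martinelli and Toninelli \cite{MT} showed that the relaxation time is finite for all $p<p_c$, both for this model and for its oriented version, in which only children count as neighbours. Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT} then proved power-law bounds, at $p_c$ and near $p_c$, for the oriented model with $j=k$. Their bisection argument needs deep blocking subtrees to be improbable at $p_c$. This fails at a discontinuous transition, and the case $j<k$ was left open. For that case we know of no earlier upper bound which is subexponential in $(p_c-p)^{-1/2}$.

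Is the divergence at the discontinuous transition a power law too?

\subsection*{Results and some proof ideas}

The answer is yes. Our main result, Theorem \ref{thm:upper}, is a polynomial upper bound on the relaxation time, for both versions of the model and in finite and infinite volume. Theorem \ref{thm:lower} is a polynomial lower bound, which is the easy half.

Subtree percolation is also the method by which Bergmann, Kissel and K\"ulske \cite{BKK} found bad configurations for the time-evolved Widom-Rowlinson model. They reduce a question on long-range influence to a subtree condition on the occupied sites, estimate the finite appendices separately from the part which carries the influence, and control the subtree condition by a binomial recursion. We use a subtree condition of the same kind at the density where this recursion has a tangency. A surviving subtree gives the lower bound directly. For the upper bound we look at the depth $\tau$ at which the subtree condition fails. It singles out a path, the \emph{spine}, along which a vacancy has to be carried to the root, together with finite side branches which have to be cleared on the way.

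Let $\ell=\min\{N,(p_c-p)^{-1/2}\}$. Spine and side branches typically have total size polynomial in $\ell$. They can be cleared with $O(\log\ell)$ additional vacancies at a time, using the dyadic scheme known from reversible computation \cite{Bennett} and from the East model \cite{CDG}. Polynomial rearrangements with logarithmic barriers were predicted, for diluted spin glasses, by Montanari and Semerjian \cite{MS}.

This is not yet enough for the method of canonical paths \cite{Sinclair}. There one must recover the initial configuration from an intermediate one, and naming $\log \ell$ vacancies at a price of $\log\ell$ bits each gives only a bound $\exp(C\log^2\ell)$. The main new step is to reduce the price to $O(1)$ bits per vacancy. A vacancy which we have created at scale $\lambda$ sits on top of an occupied structure with emptying time at least $\lambda$, but finite. An untouched side branch leads to such a vacancy, at the prescribed depth, with probability only $O(1/\lambda)$, because the recursion is critical. So we can retrace a stretch of spine of length $\lambda$ while asking for directions only $O(1)$ times on average.

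Subsection \ref{sec:def} introduces the model. Subsections \ref{sec:resfast} and \ref{sec:resslow} state the upper and the lower bound, which are proved in Sections \ref{sec:fast} and \ref{sec:slow}.

\section{Model and main results}

\subsection{Definitions and notation}\label{sec:def}

Throughout, $2\le j\le k-1$ are fixed and $s:=k-j+1\ge2$. The letters $c,C$ denote positive constants which depend only on $j$ and $k$ and may change from line to line.

\subsubsection{The Fredrickson-Andersen models on trees}

The \emph{oriented model} lives on the rooted tree in which every vertex has $k$ children. The \emph{unoriented model} lives on the $(k+1)$-regular tree, with an arbitrary vertex as root. We write $o$ for the root and $|x|$ for the distance of $x$ to $o$, and we keep the vertices with $|x|\le N$, where $N\in\{1,2,\dots\}\cup\{\infty\}$. Vertices with $|x|=N$ are \emph{leaves}. Descendants are always meant to be strict.

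A site $x$ is \emph{occupied} in the configuration $\eta$ if $\eta_x=1$ and \emph{empty} if $\eta_x=0$. Under the product measure $\mu$ each site is occupied with probability $p$, and $q:=1-p$. The constraint $c_x(\eta)$ equals one if $x$ is a leaf. Otherwise it is the indicator that at least $j$ children of $x$ (oriented model), or at least $j$ neighbours of $x$ (unoriented model), are empty. Each site with $c_x=1$ is resampled at rate one from the Bernoulli($p$) distribution. Flipping such a site is a \emph{legal move}.

Let $\eta^x$ be $\eta$ flipped at $x$, and $\nabla_xf(\eta):=f(\eta^x)-f(\eta)$. The \emph{relaxation time} $\Trel$, the inverse of the spectral gap, is the smallest constant such that
\begin{equation}
\Var_\mu(f)\le \Trel\; pq\sum_x\mu\big(c_x(\nabla_xf)^2\big)
\end{equation}
for all local functions $f$. For the oriented model we also put
\[
\mathcal E_{x,n}(f):=\sum_y\mu\big(c_y(\nabla_yf)^2\big),
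\]
where $y$ runs over $x$ and its descendants within distance $n$.

\subsubsection{Subtree percolation and the critical density}

Define
\begin{equation}
\Psi(a):=\PP\big(\mathrm{Bin}(k,a)\ge j\big),\qquad G_p(a):=1-p\big(1-\Psi(a)\big).
\end{equation}
In the $k$-ary tree a vertex is the root of an occupied $s$-ary subtree of depth $n$ with probability $1-G_p^n(q)$, where $G_p^n$ is the $n$-th iterate. Infinite subtrees of this kind exist if and only if $G_p$ has a fixed point in $[0,1)$, that is, if and only if $p$ is at least
\begin{equation}\label{eq:pc}
p_c:=\min_{a\in[0,1)}\frac{1-a}{1-\Psi(a)} .
\end{equation}
This is the ergodicity threshold of both models \cite{MT}. From now on
\[
p\in[p_c/2,\,p_c],\qquad \eps:=p_c-p,\qquad \ell:=\min\{N,\eps^{-1/2}\}\in[1,\infty].
\]

\subsection{Results: Fast relaxation}\label{sec:resfast}

\begin{theorem}\label{thm:upper}
There are finite constants $C$ and $\alpha$, depending only on $j$ and $k$, such that the oriented and the unoriented model satisfy
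\[
\Trel\le C\ell^{\alpha}
\]
for all $p\in[p_c/2,p_c]$ and all $N$. In particular $\Trel\le C(p_c-p)^{-\alpha/2}$ on the infinite tree, and $\Trel\le CN^{\alpha}$ at $p=p_c$.
\end{theorem}

The proof has two ingredients.

\subsubsection*{Cheap flips are typical}

The first one says that with high probability a site can be flipped at polynomial cost, whether or not its constraint holds.

\begin{proposition}\label{prop:flip}
Consider the oriented model with $\ell<\infty$. There are an integer $\ell'\le C\ell$ and, for each $x$, an event $A_x$ determined by the descendants of $x$ within distance $\ell'$, such that $\mu(A_x^c)\le 1/(8\ell')$ and
\[
\mu\big(\ind_{A_x}(\nabla_xf)^2\big)\le C\ell^{C}\,\mathcal E_{x,\ell'}(f)\qquad\text{for all local }f.
\]
\end{proposition}

\subsubsection*{Poincar\'e inequality for likely constraints}

The second ingredient is the martingale argument of \cite{MT}. We include a proof of the version we need.

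\begin{proposition}\label{prop:poincare}
On a locally finite rooted tree let $A_x$ be events determined by the descendants of $x$ within distance $\ell'\geq 1$, with $\mu(A_x^c)\le1/(8\ell')$. Then
\[
\Var_\mu(f)\le4pq\sum_x\mu\big(\ind_{A_x}(\nabla_xf)^2\big)\qquad\text{for all local }f.
\]
\end{proposition}

\subsection{Results: Slow relaxation}\label{sec:resslow}

\begin{theorem}\label{thm:lower}
Both models satisfy $\Trel\ge c\ell$ for all $p\in[p_c/2,p_c]$ and all $N$.
\end{theorem}

\begin{remark}
By Theorems \ref{thm:upper} and \ref{thm:lower}, $\log\Trel$ is of order $\log(p_c-p)^{-1}$ on the infinite tree as $p\uparrow p_c$, and of order $\log N$ at $p_c$ as $N\to\infty$. Together with \cite{CMRT} this gives power laws for the oriented model for all $2\le j\le k$. We have not optimised the exponents. The existence of an exact exponent, and its value, remain open, as they do for $j=k$.
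\end{remark}

\section{Proofs: Fast relaxation}\label{sec:fast}

Until Subsection \ref{sec:final} we consider the oriented model with $\ell<\infty$.

\subsection{Subtree percolation near the critical density}

\begin{lemma}\label{lem:G}
We have $0<p_c<1$. The minimum in \eqref{eq:pc} is attained at a unique point $a_c\in(0,1)$, and $G_{p_c}'(a_c)=1$. For each $\delta>0$, with constants depending also on $\delta$,
\begin{equation}\label{eq:G}
c\big(\eps+(a-a_c)^2\big)\le G_p(a)-a\le C\big(\eps+(a-a_c)^2\big),\qquad a\in[0,1-\delta].
\end{equation}
\end{lemma}

\begin{proof}
The ratio in \eqref{eq:pc} equals $1$ at $a=0$, is smaller for small $a>0$ since $j\ge2$, and diverges as $a\to1$ since $s\ge2$. So $0<p_c<1$ and the minimum is attained in $(0,1)$. The function $F(a):=G_{p_c}(a)-a$ is non-negative and $F(1)=0$. Its zeros in $[0,1)$ are the minimisers, and they satisfy $F'=0$ and $F''\ge0$. From
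\begin{equation}\label{eq:psi}
\Psi'(a)=k\binom{k-1}{j-1}a^{j-1}(1-a)^{k-j}
\end{equation}
we see that $F''>0$ on $(0,a_*)$ and $F''<0$ on $(a_*,1)$, where $a_*=(j-1)/(k-1)$. A zero at $a_*$ would force $F(1)<0$. Hence there is exactly one zero $a_c<1$, and $F''(a_c)>0$. This gives \eqref{eq:G}, because $G_p-G_{p_c}=\eps(1-\Psi)$.
\end{proof}

Fix $\delta:=\min\{p_c/(32k^2),(1-a_c)/2\}$ and let $H_\eps\ge 1$ be the first $n$ with $G_p^n(q)\ge1-\delta$. By \eqref{eq:G} the iterates spend at most $1+C2^{-i}\eps^{-1/2}$ steps at distance between $2^i\sqrt\eps$ and $2^{i+1}\sqrt\eps$ from $a_c$, and at most $C\eps^{-1/2}$ steps closer than $\sqrt\eps$. Thus $H_\eps\le C\eps^{-1/2}$.

We now fix a vertex which is not a leaf and work in its subtree. To lighten the notation we call this vertex $o$ and measure $|\cdot|$ from it. Let $h$ be its distance to the leaves. We use only the vertices with $|v|\le H$, where
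\[
H:=\min\{h,H_\eps\}\le C\ell .
\]
If $h\ge H_\eps$, no vertex is marked. If $h<H_\eps$, we \emph{mark} each of the leaves independently with some probability $\theta$. Put $b_0:=q+p\theta$, with $\theta=0$ in the first case, and $b_{n+1}:=G_p(b_n)$. In the second case we choose $\theta$ such that $b_H=1-\delta$, which is possible by continuity. In both cases
\begin{equation}\label{eq:bH}
b_0\le b_1\le\dots\le b_H,\qquad 1-\delta\le b_H\le G_{p_c/2}(1-\delta)<1 .
\end{equation}
We write $\PP$ and $\EE$ for the joint law of the configuration and the marks.

\begin{definition}
For $|v|=H$ let $\htau(v):=1$ if $v$ is marked and $\htau(v):=\infty$ otherwise. For $|v|<H$ let $\htau(v)$ be one plus the $j$-th smallest value of $\tau$ among the children of $v$. Here the \emph{emptying time} $\tau(v)$ is $0$ if $v$ is empty and $\htau(v)$ if $v$ is occupied.
\end{definition}

Note that $\htau(v)$ does not depend on the state of $v$, that emptying sites can only decrease these times, and that $\htau(v)\le H-|v|+1$ whenever it is finite. Without marks and for $n\le H-|v|$, we have $\tau(v)>n$ exactly when $v$ is the root of an occupied $s$-ary subtree of depth $n$. Also $\PP(\tau(v)<\infty)=b_{H-|v|}$, so that $\PP(\tau(v)=\infty)\ge c$ by \eqref{eq:bH}.

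\begin{lemma}\label{lem:tail}
For all $v$ and all integers $1\le\lambda\le\min\{|v|,H-|v|\}+1$,
\[
\big|\PP(\tau(v)<\lambda)-a_c\big|\le C/\lambda,\qquad \PP\big(\lambda\le\htau(v)<\infty\big)\le C/\lambda .
\]
\end{lemma}

\begin{proof}
We have $\PP(\tau(v)<\lambda)\ge G_p^{\lambda-1}(q)\ge G_{p_c}^{\lambda-1}(0)$. The numbers $e_n=a_c-G^n_{p_c}(0)$ are positive and satisfy $e_{n+1}\le e_n-ce_n^2$ by \eqref{eq:G}, so $e_n\le C/(n+1)$. Hence $\PP(\tau(v)<\lambda)\ge a_c-C/\lambda$.

Next let $e'_n=b_n-a_c$. If $e'_n>0$ and $n<H$, then $e'_{n+1}\ge e'_n+c(e'_n)^2$ by \eqref{eq:G} and \eqref{eq:bH}, so $1/e'_n\ge1/e'_{n+1}+c$. As $e'_H\le1$, this gives
\[
\PP(\tau(v)<\infty)=b_{H-|v|}\le a_c+C/(|v|+1)\le a_c+C/\lambda .
\]
Both claims follow, since $\PP(\lambda\le\tau(v)<\infty)=p\,\PP(\lambda\le\htau(v)<\infty)$.
\end{proof}

The next notion describes how our own moves will look from above.

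\begin{definition}\label{def:suspect}
A vertex $u$ is \emph{$(\lambda,n)$-suspect} if $\lambda\le\htau(u)<\infty$, or if there is a descending path $u=u_0,u_1,\dots,u_n$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item $\lambda\le\htau(u_n)<\infty$, and $u_1,\dots,u_{n-1}$ are occupied;
\item for each $i<n$, among the children of $u_i$ other than $u_{i+1}$, at least $j-1$ have $\tau<\infty$ and at most $j-1$ have $\tau<\lambda$.
\end{enumerate}
\end{definition}

This property depends only on the descendants of $u$ and on the marks.

\begin{lemma}\label{lem:suspect}
If $0\le n<\lambda\le\min\{|u|,H-|u|-n\}+1$, then $u$ is $(\lambda,n)$-suspect with probability at most $C/\lambda$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:tail} applies to all vertices involved. Condition (b) at $u_i$ implies that either exactly $j-1$ of the $k-1$ other children have $\tau<\lambda$, or one of them has $\lambda\le\tau<\infty$. Let $a$ be the probability that such a child has $\tau<\lambda$. By \eqref{eq:psi}, the probability $\pi_i$ of (b) at $u_i$ satisfies
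\[
pk\pi_i\le G_p'(a)+C/\lambda\le G_{p_c}'(a_c)+C/\lambda=1+C/\lambda .
\]
For a fixed path the conditions in (a) and (b) are independent. So the expected number of admissible paths is at most $p^{-1}(1+C/\lambda)^n\,C/\lambda$, and $n<\lambda$.
\end{proof}

\subsection{Legal paths along the spine}\label{sec:paths}

Fix the marks. For every configuration $\xi$ and vertex $x$ with $t:=\htau(x)<\infty$ we construct a sequence $\Pi(x)$ of legal moves which leads from $\xi$ to $\xi^x$. It flips only $x$ and descendants of $x$, and the list of flipped sites depends only on the descendants of $x$. The construction is by induction on $H-|x|$.

If $t=1$, then $c_x=1$ and $\Pi(x)$ is the single flip of $x$. In this case we put $m(x):=0$. Now let $t\ge2$ and $d:=|x|$, and define
\begin{equation}\label{eq:L}
m=m(x):=\big\lfloor\log_2\min\{t/2,\,d+1\}\big\rfloor,\qquad L:=2^m .
\end{equation}
Order the children of each vertex by increasing $\tau$, breaking ties by a fixed rule. Call the first $j-1$ of them \emph{side children}, the $j$-th one the \emph{spine child}, and the others \emph{spare children}. The \emph{spine} is $v_0=x,v_1,\dots,v_L$, where $v_{l+1}$ is the spine child of $v_l$. For $1\le l\le L$ we have $\tau(v_l)=t-l\ge L$, so $v_l$ is occupied. An occupied side child $w$ of one of $v_0,\dots,v_{L-1}$ has \emph{rank}
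\[
r(w):=\min\big\{m,\lfloor\log_2\tau(w)\rfloor\big\},
\]
and we put $r(v_L):=m$. All these notions refer to the initial configuration $\xi$.

For these vertices $w$, including $v_L$, we have $2^{r(w)}\le\tau(w)\le t$ and $2^m\le|w|+1\le2(d+1)$. Also $\tau(w)<2^{r(w)+1}$ if $r(w)<m$. Hence
\begin{equation}\label{eq:hint}
m(w)-r(w)\in\{-1,0,1\}.
\end{equation}

For a dyadic interval $I=[a,a+2^r)\subset[0,L)$ of integers, define the procedure $\Seg(I)$ as follows.
\begin{enumerate}[label=(\roman*),nosep]
\item Run $\Pi(w)$, in a fixed order, for all side children $w$ of rank $r$ of the $v_l$ with $l\in I$.
\item If $r=0$, flip $v_a$. Otherwise let $I'=[a,a+2^{r-1})$ and $I''=I\setminus I'$, and run $\Seg(I'')$, $\Seg(I')$, $\Seg(I'')$.
\item Repeat (i).
\end{enumerate}
The path $\Pi(x)$ consists of $\Pi(v_L)$, then $\Seg([0,L))$, then $\Pi(v_L)$ again.

Whenever $\Seg(I)$ starts, $v_{a+2^r}$ is empty and $v_{a+1},\dots,v_{a+2^r-1}$ are occupied. Among the initially occupied side children along $I$, exactly those of rank larger than $r$ are empty. By induction on $r$, the net effect of $\Seg(I)$ is then to flip $v_a$, and these conditions are passed on to the three procedures in (ii). When $r=0$, the flip of $v_a$ is legal, because $v_{a+1}$ and all $j-1$ side children are empty. Each $\Pi(w)$ starts with the descendants of $w$ in their initial states. So $\Pi(x)$ has the required properties.

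The path $\Pi(x)$ is a sequence of \emph{operations}, namely \emph{calls} $\Pi(w)$ and \emph{direct flips}. Consider an operation inside $\Seg([0,L))$. Its \emph{stack} is the chain $[0,L)=I_m\supset\dots\supset I_r$ of intervals whose procedures are running, with $|I_\rho|=2^\rho$. Its \emph{address} in $\{1,2,3\}^{m-r}$ tells which of the three procedures in (ii) is running at each level, and determines the stack. Its \emph{position} $i\in I_r$ is the index such that $v_i$ is flipped or is the parent of $w$.

For $0\le l<L$ let $I_{\rho(l)}$ be the smallest interval of the stack which contains $l$, and write it as $[g(l)-2^{\rho(l)},g(l))$. We call a child of $v_l$ \emph{suspect} if it is $(2^{\rho(l)},\,g(l)-l-1)$-suspect.

\begin{lemma}\label{lem:visible}
Let $\xi'$ be the configuration at the start of this operation.
\begin{enumerate}[label=(\arabic*),nosep]
\item $\xi'$ differs from $\xi$ only at side children and at no more than $2(m-r)+2$ spine vertices. A side or spare child is suspect in $\xi'$ if and only if it is suspect in $\xi$.
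\item Every side child at which $\xi'$ and $\xi$ differ is suspect.
\item For $i\le l<L$ the vertex $v_{l+1}$ is suspect in $\xi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from $v_L$ and the first vertex of $I_r$, only the first vertex and the midpoint of $I_{r+1},\dots,I_m$ can have been changed. Descendants of side and spare children are unchanged. This is (1). A changed side child $w$ of $v_l$ has rank at least $\rho(l)$, so $2^{\rho(l)}\le\htau(w)<\infty$. This is (2).

For (3) let $l\ge i$, $\rho=\rho(l)$ and $g=g(l)$. Either $l\in I_r$, or $l$ lies in the second half of $I_\rho$ and the procedure of the first half is running. In both cases $v_g$ is empty in $\xi'$, and the spine vertices strictly between $v_l$ and $v_g$ are occupied. Below $v_i$, the configuration $\xi'$ arises from $\xi$ by emptying sites. So the side children have finite $\tau$, while the spare children keep their values $\tau\ge t-L\ge2^\rho$. Thus the path $v_{l+1},\dots,v_g$ satisfies condition (b) of Definition \ref{def:suspect}, and $\htau(v_g)<\infty$.

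It remains to show $\htau(v_g)\ge2^\rho$ in $\xi'$. For $g=L$ this is $t-L\ge L$. Otherwise $g$ is the midpoint of some $I_{\rho'}$ with $\rho'>\rho$, whose first half belongs to the stack. Then the $2^{\rho'-1}-1$ spine vertices after $v_g$ are occupied. For $n\ge i$ the spare children of $v_n$ are, also in $\xi'$, at least as slow as $v_{n+1}$. Hence $\htau(v_n)\ge1+\tau(v_{n+1})$, and so $\htau(v_g)\ge2^{\rho'-1}\ge2^\rho$.
\end{proof}

\subsection{Recovering the initial configuration}

Let $B$ be a large constant. An operation inside $\Seg([0,L))$ gets the weight
\begin{equation}\label{eq:weight}
B^{2+m-r+X},\qquad X:=\#\{0\le l<L:\ l\ne i,\ v_l\text{ has a suspect child other than }v_{l+1}\}.
\end{equation}
The two calls of $\Pi(v_L)$, and the single flip in the case $t=1$, get the weight $B^2$. We then assign a weight $\omega$ to every move of $\Pi(x)$. A direct flip has the weight of its operation. A move within a call $\Pi(w)$ has the weight of the call times its own weight in $\Pi(w)$. The \emph{cost} $\Gamma(x)$ is the sum of the weights of all moves of $\Pi(x)$. It depends only on the descendants of $x$ and on the marks.

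In the next lemma configurations are restricted to the finite tree $\{|v|\le H\}$.

\begin{lemma}\label{lem:kraft}
There is a choice of $B=B(j,k)$ such that for all $x$, $m$, $y$ and $\eta$,
\begin{equation}\label{eq:kraft}
\sum\frac{\mu(\xi)}{\omega}\le\mu(\eta).
\end{equation}
The sum is over all $\xi$ with $\htau(x)<\infty$ and $m(x)=m$, and over all moves of $\Pi(x)$, started from $\xi$, which lead from $\eta$ to $\eta^y$.
\end{lemma}

\begin{proof}
We use induction on $H-|x|$. To each term of the sum we attach a \emph{record} of the operation which contains the move. The record lists
\begin{itemize}[nosep]
\item the kind of operation: the flip for $t=1$, the first or the last call of $\Pi(v_L)$, a direct flip in (ii), or a call in (i) or in (iii);
\item the state $\xi_x$ and, for a call $\Pi(w)$, the number $m(w)-r(w)$ from \eqref{eq:hint};
\item for an operation inside $\Seg([0,L))$, its address and a word, described next.
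\end{itemize}
A letter of the word names one child of a spine vertex $v_l$, namely $v_{l+1}$, and a set of children, namely the side children at which $\xi'$ differs from $\xi$. There are $K=k2^k$ letters.

Let $\gamma$ be the path from $x$ to $y$. The address determines $\rho(\cdot)$ and $g(\cdot)$. Starting from $v_0=x$ we retrace the spine by the following rules, in which suspects are determined in $\eta$.
\begin{itemize}[nosep]
\item If $v_l\in\gamma$, a letter is read when $v_l=y$ or when $v_l$ has a suspect child outside $\gamma$. Otherwise $v_{l+1}$ is the next vertex of $\gamma$.
\item If $v_l\notin\gamma$, a letter is read when $v_l$ has at least two suspect children. Otherwise $v_{l+1}$ is its only suspect child.
\end{itemize}
The word consists of the letters needed by these rules.

The configurations $\eta$ and $\xi'$ agree on the subtrees of all children tested here, since a call $\Pi(w)$ changes only the subtree of $w$. So Lemma \ref{lem:visible} shows that the rules are correct: a letter is read at $l=i$, and wherever no letter is read we find the true $v_{l+1}$ and no side child has been changed. The index $i$ is the last one with $v_i\in\gamma$, and for a call $w$ is the child of $v_i$ on $\gamma$. The number $\nu$ of letters is at most $X+1$. For a call of $\Pi(v_L)$ the spine is simply the beginning of $\gamma$. For the operations outside $\Seg([0,L))$ we put $r=m$ and $\nu=0$.

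Thus $m$, $\eta$, $y$ and the record determine the operation, the spine and the changed side children. We get $\xi$ from $\xi'$ by resetting $x$ and filling these side children and $v_1,\dots,v_L$; for $t=1$ we have $\xi=\xi'$. With $\Delta:=m-r$ and a constant $R\ge\max\{p/q,q/p\}$, it follows that
\[
\mu(\xi)\le R^{2\Delta+3+k\nu}\mu(\xi'),
\]
while the weight of the operation is at least $B^{1+\Delta+\nu}$.

Now fix the record. For a direct flip $\xi'=\eta$. For a call, $w$ and $m(w)$ are fixed, and the term is determined by $\xi'$ and a move of $\Pi(w)$ started from $\xi'$. We sum over these by the induction hypothesis. There are at most $36\cdot3^\Delta K^\nu$ records with given $\Delta$ and $\nu$. So the left-hand side of \eqref{eq:kraft} is at most
\[
\mu(\eta)\,\frac{36R^3}{B}\sum_{\Delta,\nu\ge0}\Big(\frac{3R^2}{B}\Big)^{\Delta}\Big(\frac{KR^k}{B}\Big)^{\nu},
\]
which is at most $\mu(\eta)$ for large $B$.
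\end{proof}

We fix this $B$. By the Cauchy-Schwarz inequality along $\Pi(o)$,
\[
(\nabla_of(\xi))^2\le\Gamma(o)\sum_{\text{moves }\eta\to\eta^y}\frac{(\nabla_yf(\eta))^2}{\omega}.
\]
All moves are legal, and $m(o)=0$ always. Therefore Lemma \ref{lem:kraft}, applied with the sites outside our tree held fixed, gives
\begin{equation}\label{eq:compare}
\mu\big(\ind_{\{\htau(o)<\infty,\ \Gamma(o)\le M\}}(\nabla_of)^2\big)\le M\,\mathcal E_{o,H}(f)
\end{equation}
for every $M$ and every choice of the marks.

\subsection{The mean cost}

\begin{lemma}\label{lem:cost}
There is $A=A(j,k)$ such that for all $x$ and all finite $t$ with $\PP(\htau(x)=t)>0$,
\[
\EE\big[\Gamma(x)\,\big|\,\htau(x)=t\big]\le W(|x|,t),\qquad W(d,t):=B^2\Big(\frac{t\,(H+1)}{d+1}\Big)^{A}.
\]
\end{lemma}

\begin{proof}
For $t=1$ the cost is $B^2$. Let $t\ge2$ and $d=|x|$, and assume the claim for all descendants of $x$. Condition on $\htau(x)=t$, on the spine, and on which children along it are side children.

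This event is a product event. It says that $v_1,\dots,v_L$ are occupied, that $\htau(v_L)=t-L$, and that each side or spare child of $v_l$ comes before or after $v_{l+1}$ in the ordering, where $\tau(v_{l+1})=t-l-1\ge1$. So the subtrees of the side and spare children remain independent. Each is conditioned on an event which contains $\{\tau=0\}$ or $\{\tau=\infty\}$, and hence has probability at least $c$.

We have $L\le d+1$ and $H-d\ge t-1\ge2L-1$. Therefore Lemmas \ref{lem:tail} and \ref{lem:suspect} apply to the children of $v_0,\dots,v_{L-1}$ for every $\lambda\le L$ and every test used in \eqref{eq:weight}. For a fixed stack and position, $\sum_{l<L}2^{-\rho(l)}\le1+m-r$, so the conditional expectation of $B^X$ is at most
\[
\prod_{l\ne i}\big(1+CB\,2^{-\rho(l)}\big)\le e^{CB(1+m-r)} .
\]
Moreover $X$ does not depend on the subtrees of the side children of $v_i$.

A side child of $v_i$ with $\tau=\sigma\ge1$ is called at most $2\cdot3^{m-r}$ times, always with the same stack, and $2^{m-r}\le\max\{1,2L/\sigma\}$. Each $v_i$ is flipped directly at most $3^m$ times. Write $P_n(\sigma)$ for the probability that $\tau=\sigma$ at a vertex of depth $n$. We obtain constants $D$ and $\kappa$, independent of $A$, with
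\begin{align*}
\EE\big[\Gamma(x)\,\big|\,\htau(x)=t\big]\le{}&2B^2\,W(d+L,t-L)+DL^\kappa\\
&+D\sum_{n=1}^{L}\sum_{\sigma=1}^{t-n}P_{d+n}(\sigma)\max\{1,L/\sigma\}^\kappa\,W(d+n,\sigma).
\end{align*}

We divide by $W(d,t)$ and take $A\ge\kappa+2$. By \eqref{eq:L} we have $t<4L$ or $d+1<2L$. In either case
\begin{equation}\label{eq:decay}
\frac{W(d+n,t-n)}{W(d,t)}=\Big(\frac{t-n}{t}\cdot\frac{d+1}{d+1+n}\Big)^A\le e^{-An/(4L)},\qquad1\le n\le L .
\end{equation}
So the first term contributes at most $2B^2e^{-A/4}$. The second contributes at most $D2^{-A}$, since $W(d,t)\ge(2L)^A$. By Lemma \ref{lem:tail} and \eqref{eq:decay}, the terms with $\sigma\ge L$ contribute at most
\[
D\,\frac CL\sum_{n\ge1}e^{-An/(4L)}\le\frac{4CD}{A}.
\]
For $\sigma<L$ we use $(L/\sigma)^\kappa(\sigma/t)^A\le2^{-A}(\sigma/L)^2$. Summing Lemma \ref{lem:tail} over dyadic ranges gives $\sum_{1\le\sigma<L}P_{d+n}(\sigma)\sigma^2\le CL$, so these terms contribute at most $CD2^{-A}$. For large $A$ the four contributions add up to at most one.
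\end{proof}

\subsection{Cheap flips are typical}

\begin{proof}[Proof of Proposition \ref{prop:flip}]
By \eqref{eq:bH} we have $\PP(\htau(o)=\infty)\le\delta/p\le1/(16k^2)$. As $t\le H+1$, Lemma \ref{lem:cost} and Markov's inequality show that the event in \eqref{eq:compare} fails with probability at most $1/(4k^2)$ if $M=8k^2B^2(H+1)^{2A}$. We fix a choice of the marks for which this bound holds.

We now return to the whole tree and do this at every vertex which is not a leaf. At a leaf we take the sure event. This yields an integer $Q\le C\ell$, a number $1\le M_0\le C\ell^C$, and events $A_x^0$ such that the following holds for $n=0$, with $u_0=1/(4k^2)$:
\begin{equation}\label{eq:amp}
\mu\big((A^n_x)^c\big)\le u_n,\qquad \mu\big(\ind_{A_x^n}(\nabla_xf)^2\big)\le M_n\,\mathcal E_{x,Q+n}(f),
\end{equation}
and $A_x^n$ is determined by the descendants of $x$ within distance $Q+n$.

At a leaf let $A_x^{n+1}$ be the sure event. Elsewhere let it be the event that at least $j$ children $w$ of $x$ are empty or satisfy $A_w^n$. If it fails, then $A_w^n$ fails for at least $s\ge2$ children. So we may take $u_{n+1}=k^2u_n^2\le u_n/4$.

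On $A_x^{n+1}$ we pass from $\eta$ to $\eta^x$ by emptying at most $j$ children $w$ which satisfy $A_w^n$, flipping $x$, and refilling them. Only $x$ and its children are changed, so the events $A_w^n$ are not affected. Hence
\[
\mu\big(\ind_{A_x^{n+1}}(\nabla_xf)^2\big)\le C\mu\big(c_x(\nabla_xf)^2\big)+C\sum_{w\text{ child of }x}\mu\big(\ind_{A^n_w}(\nabla_wf)^2\big),
\]
and \eqref{eq:amp} holds for $n+1$ with $M_{n+1}=CM_n$.

Finally take $n=\lceil\log_2Q\rceil+3$, $\ell'=Q+n$ and $A_x=A_x^n$. Then $u_n\le4^{-n}\le1/(8\ell')$ and $M_n\le C\ell^C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:final}

\begin{proof}[Proof of Proposition \ref{prop:poincare}]
Let $\mathcal F_n$ be generated by the sites with $|x|\le n$. Put $f_n=\mu(f|\mathcal F_n)$, $f_{-1}=\mu(f)$ and $V_n=\|f_n-f_{n-1}\|_2^2$, so that $\Var_\mu(f)=\sum_nV_n$. Let $\partial_xf$ be the value of $f$ at $\eta_x=1$ minus its value at $\eta_x=0$. Tensorisation of the variance gives $V_n\le pq\sum_{|x|=n}\|\partial_xf_n\|_2^2$.

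For $|x|=n$ let $\mathcal G_x$ be generated by $\mathcal F_n$ and the descendants of $x$ within distance $\ell'$. Put $\phi_x=\mu(f|\mathcal G_x)-f_n$ and $u_x=\mu(A_x^c)\le u:=1/(8\ell')$. Then
\[
(1-u_x)\,\partial_xf_n=\mu\big(\ind_{A_x}\partial_xf\,\big|\,\mathcal F_n\big)+\mu\big((\ind_{A_x^c}-u_x)\,\partial_x\phi_x\,\big|\,\mathcal F_n\big).
\]
By the Cauchy-Schwarz inequality and $pq\|\partial_x\phi_x\|_2^2\le\|\phi_x\|_2^2$,
\[
(1-u)^2pq\|\partial_xf_n\|_2^2\le2pq\,\mu\big(\ind_{A_x}(\nabla_xf)^2\big)+2u\|\phi_x\|_2^2 .
\]
Given $\mathcal F_n$, the subtrees of different $x$ are independent. So the $\phi_x$ are projections of $f_{n+\ell'}-f_n$ onto mutually orthogonal subspaces, and $\sum_{|x|=n}\|\phi_x\|_2^2\le V_{n+1}+\dots+V_{n+\ell'}$. Summing over $n$ and using $(1-u)^2-2u\ell'\ge1/2$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume $\ell<\infty$. For the oriented model we insert Proposition \ref{prop:flip} into Proposition \ref{prop:poincare}. Each site $y$ occurs in at most $\ell'+1$ of the forms $\mathcal E_{x,\ell'}$, so $\Trel\le4(\ell'+1)C\ell^C$.

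In the unoriented model every vertex which is not a leaf has at least $k$ children; at the root we select $k$ of them. The resulting oriented constraints are pointwise at most the unoriented ones, so the same argument applies.
\end{proof}

\section{Proofs: Slow relaxation}\label{sec:slow}

Here we use that an occupied subtree can only be eroded from its far end, whatever the other sites do.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The test function $\eta_o$ gives $\Trel\ge1$, so we may assume that $\ell$ is large. By \eqref{eq:G} there is $c_1\in(0,1)$ such that
\[
G_p^n(q)\le G_p^{n+1}(a_c)\le a_c+\sqrt\eps\le1-c\qquad\text{for all }n\le c_1\ell .
\]
Fix an integer $1\le n\le c_1\ell$. Let $E_n$ be the event that $o$ is the root of an occupied subtree of depth $n$ in which every vertex above the last generation has $s$ children. In the unoriented model we require $s+1$ children at $o$. Then $\mu(E_n)\ge c$.

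Start the dynamics from a configuration in $E_n$, using independent rate one Poisson clocks, and fix such a subtree. A vertex of the subtree above the last generation violates its constraint as long as its neighbours in the subtree are occupied. So it can become empty only after one of them has. If $o$ is empty at time $t$, we can therefore follow these first emptying times backwards. This gives a path from $o$ to the last generation whose $n+1$ clocks ring, in reverse order, before time $t$. The probability of this is at most
\[
(k+1)^n\frac{t^{n+1}}{(n+1)!}\le\frac q2\qquad\text{for }t=c_2n,
\]
if $c_2$ is small enough.

With $S_t$ the semigroup of the dynamics, we get $S_t\eta_o-p\ge q/2$ on $E_n$. Hence
\[
\mu(E_n)\,q^2/4\le\Var_\mu(S_t\eta_o)\le e^{-2t/\Trel}\,pq,
\]
and so $\Trel\ge cn$. We take $n=\lfloor c_1\ell\rfloor$, or let $n\to\infty$ if $\ell=\infty$.
\end{proof}

\end{document}
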